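\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oe}{O_*(\varepsilon)}

\title{Stable parallel QR factorization without a bandwidth-latency tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give two algorithms for the QR factorization of a dense $m\times n$ matrix on $P$ processors. Both are deterministic, perform $O(mn^2/P)$ flops, and are backward stable whatever the rank or condition number of the input. The first, Pipelined CAQR, uses $O(mn/P)$ words of memory per processor and attains the known lower bounds on words and messages to within \emph{constant} factors. This removes all the logarithmic factors from the parallel optimality results of Demmel, Grigori, Hoemmen and Langou.

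The second, Newton--Schulz QR, can exploit any larger memory. It attains the bandwidth lower bound, and it attains the latency lower bound up to an \emph{additive} term $O(L^4\log^2P)$, where $L$ is the number of bits of precision. An $n\times n$ matrix is thus factored with $O(n^2/P^{2/3})$ words and polylogarithmically many messages. Previous stable algorithms with this bandwidth cost send at least $P^{2/3}$ messages, up to a constant. This disproves the conjecture of Ballard, Demmel, Grigori, Jacquelin and Knight that the product of the two costs must be $\Omega(n^2)$. The main tool is a block reflector that is computed stably, for any panel, from $O(L)$ matrix multiplications.
\end{abstract}

\tableofcontents

\section{Introduction}

Moving data between processors costs far more than computing with it. A parallel algorithm is therefore judged by three counts along its critical path: flops, words sent (bandwidth cost), and messages (latency cost). For conventional matrix multiplication, all three can be minimized at once, for every memory size. We ask whether this is also true of a numerically stable QR factorization.

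Demmel, Grigori, Hoemmen and Langou \cite{DGHL} showed that it is true up to polylogarithmic factors when each processor has room only for its share of the matrix. Their algorithms are TSQR, for tall skinny matrices, and CAQR, for general ones. Ballard, Demmel, Grigori, Jacquelin and Knight \cite{BDGJK} later used extra memory to send fewer words. Their CAQR-EG algorithms pay for this with more messages, and they conjectured that such a price is unavoidable:
\begin{equation}\label{eq:conj}
(\#\text{ words})\cdot(\#\text{ messages})=\Omega(n^2).
\end{equation}

We improve both results. Tables~\ref{t:tall}--\ref{t:mem} compare the costs, omitting constant factors. In them, $q=\max\{1,nP/m\}$, the machine precision is $\eps$, and $L=\lceil\log_2(1/\eps)\rceil$.

\begin{table}[h]
\small\centering
\begin{tabular}{l|l|l|l|l}
 & TSQR \cite{DGHL} & CAQR-EG \cite{BDGJK} & PCAQR & Lower bound\\ \hline
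\# flops & $mn^2/P+n^3\log P$ & $mn^2/P$ & $mn^2/P$ & $mn^2/P$\\
\# words & $n^2\log P$ & $n^2$ & $\mathbf{n^2}$ & $n^2$\\
\# messages & $\log P$ & $\log^2P$ & $\mathbf{\log P}$ & $\log P$
\end{tabular}
\caption{Tall skinny matrices, $P\le m/n$. Boldface marks improvements.}
\label{t:tall}
\end{table}

\begin{table}[h]
\small\centering
\begin{tabular}{l|l|l|l|l}
 & CAQR \cite{DGHL} & CAQR-EG \cite{BDGJK} & PCAQR & Lower bound\\ \hline
\# flops & $mn^2/P$ & $mn^2/P$ & $mn^2/P$ & $mn^2/P$\\
\# words & $(n^2/\sqrt q)\log P$ & $n^2/\sqrt q$ & $\mathbf{n^2/\sqrt q}$ & $n^2/\sqrt q$\\
\# messages & $\sqrt q\log^3P$ & $\sqrt q\log^2P$ & $\mathbf{\sqrt q+\log P}$ & $\sqrt q+\log P$
\end{tabular}
\caption{General matrices, $P\ge m/n$. The lower bounds are for $O(mn/P)$ words of memory per processor.}
\label{t:gen}
\end{table}

\begin{table}[h]
\small\centering
\begin{tabular}{l|l|l|l}
 & CAQR-EG \cite{BDGJK} & NSQR & Lower bound\\ \hline
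\# flops & $mn^2/P$ & $mn^2/P$ & $mn^2/P$\\
\# words & $n^2/q^{\delta}$ & $n^2/q^{\delta}$ & $n^2/q^{\delta}$\\
\# messages & $q^{\delta}\log^2P$ & $\mathbf{q^{2-3\delta}+L^4\log^2P}$ & $q^{2-3\delta}+\log P$
\end{tabular}
\caption{General matrices with extra memory. The last two columns are for $M=n^2/q^{2-2\delta}$ words per processor, where $1/2\le\delta\le2/3$.}
\label{t:mem}
\end{table}

The first two tables concern Pipelined CAQR (PCAQR, Theorem~\ref{thm:pipe}). It matches all three lower bounds and has the error bound of Householder QR. It requires only $n\ge\log P$ and $P\le mn$.

The third table contains our main result, on Newton--Schulz QR (NSQR, Theorem~\ref{thm:main}). As $\delta$ grows, CAQR-EG sends fewer words and more messages, whereas both costs of NSQR fall. The columnwise backward error of NSQR is at most $m^{c_0}\eps$ for an absolute constant $c_0$, and all its arithmetic is done in working precision. It requires $\eps\le m^{-c_0}$ and at least $L^6$ matrix entries per processor.

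We now describe related work. The tradeoff \eqref{eq:conj} already appears in Tiskin's bulk-synchronous QR algorithm \cite{Tiskin}. It also appears in parallel CholeskyQR2 \cite{HuS}, and a similar tradeoff appears in recent work on the Bruhat decomposition \cite{ET}. Solomonik, Carson, Knight and Demmel \cite{SCKD} proved \eqref{eq:conj} for the dependency graph of classical Gaussian elimination. NSQR has a different dependency graph, so there is no contradiction. Our debts to earlier work, and our contributions, are as follows.
\begin{itemize}
\item PCAQR combines the reduction tree of \cite{DGHL} with a blocked systolic array \cite{GK}. For square matrices its costs are essentially known \cite{Tiskin}. Overlapping the levels of a tree is familiar from tiled QR \cite{BJLR,YKLD}. We contribute a schedule that meets all three lower bounds for every aspect ratio.

\item Block reflectors are classical \cite{SP,SB}. The usual constructions start from an orthonormal basis of the panel and then need an LU, QR or polar factorization of its top block; see \cite{BDG15,HS}. We need neither. Our reflector is exactly orthogonal for any contraction, and its free parameter is the sign of a shifted symmetric matrix. We choose the shift deterministically, one bit at a time, in the order used in iterative phase estimation \cite{GN}.

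\item Newton's iteration inverts well-conditioned matrices in polylogarithmic depth \cite{PR}, and the stability of polar iterations is studied in \cite{NH}. We prove a residual bound for the Newton--Schulz iteration that holds even for singular matrices.

\item The outer recursion of NSQR is that of Elmroth and Gustavson \cite{EG}, and we analyze its errors as in \cite{DDH}. Splitting a factorization into two independent halves goes back at least to Pan \cite{Pan}. We run the outer recursion for only $O(\log L)$ levels, which is enough to absorb the extra cost of iterating.
\end{itemize}

\subsection{Outline}

Section~\ref{s:terms} lists notation and Section~\ref{s:model} gives the machine model. Section~\ref{s:pipe} treats PCAQR. Section~\ref{s:refl} constructs the block reflector, and Section~\ref{s:nsqr} uses it to define NSQR. Sections~\ref{s:stab} and \ref{s:perf} prove the stability and cost bounds of NSQR. Section~\ref{s:lb} compares our results with the lower bounds and refutes \eqref{eq:conj}, and Section~\ref{s:depth} draws a consequence for parallel depth. The Appendix shows that \eqref{eq:conj} also fails in exact arithmetic, by a randomized algorithm for full-rank matrices that sends $O(\log^4P)$ messages.

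\subsection{Future work}

The additive term $L^4\log^2P$ exceeds the lower bound $\log P$. It matters only when the memory is within a factor $L^4$ of the largest useful size. We do not know whether a stable algorithm can reduce it to $O(\log P)$, or even make it polylogarithmic in $P$ alone. The error bound of NSQR has a higher degree in $m$ than that of Householder QR, and we have not tried to minimize $c_0$. Neither algorithm has been implemented. The advantage of NSQR is asymptotic, and we do not claim that it is faster on present machines.

\section{List of terms and abbreviations}\label{s:terms}

\begin{description}
\item[$F$] The flop count $mn^2/P$. The input $A$ is real and $m\times n$, with $m\ge n$.
\item[$\|\cdot\|$] The 2-norm. A \emph{contraction} is a matrix of norm at most $1$.
\item[$E$] The first columns of an identity matrix, with dimensions given by the context.
\item[$\log P$] Shorthand for $\max\{1,\log_2P\}$.
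\item[$\Oe$] A scalar or matrix of norm at most $m^{a}\eps$, for an absolute constant $a$.
\item[Bit layout] A distribution of a matrix in which the number of the processor that owns entry $(i,j)$ consists of selected binary digits of $i$ and $j$, counting from zero. Block and cyclic layouts are examples.
\end{description}

\section{Machine model}\label{s:model}

\subsection{Communication}

We use the model of \cite{DGHL,BDGJK}. Processors exchange point-to-point messages, and each count is the maximum over all paths in the dependency graph of the execution. A flop is an arithmetic operation, a square root or a comparison. Collective operations are built from messages. Broadcasting or summing a vector of length $\ell$ costs $O(\ell+\log P)$ words and flops and $O(\log P)$ messages \cite{CHPG}. The input starts evenly distributed, in the layout specified for each algorithm. To avoid floors and ceilings, we take $m$, $n$ and $P$ to be powers of two.

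\subsection{Rounding errors}

Each operation commits a relative error of at most $\eps$, with no underflow or overflow. All matrix products are conventional. Hence, for any order of summation, a product $XY$ with dimensions $O(m)$ has error $O(m^2\eps)\|X\|\|Y\|$ \cite[Chapter~3]{Higham}.

Whenever we analyze NSQR, we assume
\begin{equation}\label{eq:prec}
\eps\le m^{-c_0}\quad\text{and}\quad L\le m.
\end{equation}
The exponent in $\Oe$ is enlarged only a bounded number of times. We choose $c_0\ge2$ last, so that every $\Oe$ term is as small a constant as the argument requires. The second inequality in \eqref{eq:prec} lets $\Oe$ absorb powers of $L$.

Call a computation \emph{short} if it consists of $O(\log m)$ matrix sums, products and transpositions, and all its exact inputs and intermediate results have norm $O(1)$. Each operation multiplies the largest error so far by a constant and adds $O(m^2\eps)$. So a short computation whose inputs have errors $\Oe$ has outputs with errors $\Oe$.

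\section{Pipelined CAQR}\label{s:pipe}

In TSQR, a node of the reduction tree waits until its children have finished. The idea of PCAQR is to let it run only two small steps behind them.

\subsection{Tasks}

Write $q=s^2$, leaving half the processors idle if $q$ is not a power of four. Divide the processors into $P/q$ groups, each an $s\times s$ grid that owns $mq/P$ consecutive rows of $A$. Form a binary tree with one leaf per group, and assign its $P/q-1$ internal nodes to distinct groups. A leaf computes the $R$ factor of its rows. An internal node computes the $R$ factor of the $2n\times n$ matrix formed from the $R$ factors of its children.

If $q=1$, a leaf is one processor. It applies Householder QR and sends $R$ to its parent before the schedule below begins. If $q>1$, a leaf holds an $n\times n$ matrix and takes part in the schedule.

Let $t$ be the least power of two with $t\ge\max\{s,\log P\}$, and cut all matrices into square tiles of order $n/t$. In each grid, \emph{position} $(j,c)$, for $1\le j,c\le t$, belongs to processor $(\lceil js/t\rceil,\lceil cs/t\rceil)$. Tile $(j,c)$ of a leaf starts at position $(j,c)$.

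At an internal node we \emph{interleave} the inputs: the $i$th tile rows of the two children become tile rows $2i-1$ and $2i$. Tile column $j$ is then zero below tile row $2j$. Put $r_j=2j$ at an internal node and $r_j=t$ at a leaf. A node has one task $(r,j,c)$ for each $1\le j\le c\le t$ and $j\le r\le r_j$:
\begin{itemize}
\item Task $(j,j,j)$ applies Householder QR to tile $(j,j)$. For $r>j$, task $(r,j,j)$ applies it to tile $(j,j)$ stacked on tile $(r,j)$.
\item For $c>j$, task $(r,j,c)$ applies the reflectors of task $(r,j,j)$ to the corresponding tiles of column $c$.
\end{itemize}
This is tiled QR with the zero tiles skipped. No fill occurs, since $r_j$ is nondecreasing.

\subsection{Schedule}

Task $(r,j,c)$ runs at position $(j,c)$. It runs in step
\[
r+j+c\ \text{ at a leaf},\qquad t+2h+r+j+c\ \text{ at a node of height }h\ge1 .
\]
The pivot tile $(j,c)$ stays at its position until it is finished. At the end of each step, the other data move as follows.
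\begin{enumerate}
\item If $r,c>j$, the updated tile $(r,c)$ goes to position $(j+1,c)$.
\item The reflectors just used go to position $(j,c+1)$, if $c<t$.
\item A copy of newly generated reflectors goes to position $(j,\lceil r/2\rceil)$, where it is stored as part of $Q$.
\item A finished tile of $R$ goes to the same position in the parent's grid.
\item At a leaf, an input tile $(r,c)$ needed in the next step goes to position $(1,c)$.
\end{enumerate}

\subsection{Performance model and stability}

\begin{theorem}\label{thm:pipe}
Let $n\ge\log P$ and $P\le mn$. PCAQR factors $A$ using $O(mn/P)$ words of memory per processor and
\[
O(mn^2/P)\ \text{flops},\qquad O(n^2/\sqrt q)\ \text{words},\qquad O(\sqrt q+\log P)\ \text{messages}.
\]
If $mn\eps$ is below a small constant, the computed $\hat R$ satisfies $A+\Delta A=QE\hat R$, where $Q$ is orthogonal and $\|\Delta Ae_j\|=O(mn\eps)\|Ae_j\|$ for every $j$. The factor $Q$ is stored implicitly.
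\end{theorem}

\begin{proof}
The hypotheses give $t\le n$, so the tiles exist. We first check the schedule. Within a node, task $(r,j,c)$ depends only on tasks $(r-1,j,c)$, $(r,j-1,c)$ and $(r,j,c-1)$, where these exist. All three run one step earlier.

A node of height $h\ge1$ first needs tile $(i,c)$ of a child in task $(2i-1,i,c)$ or $(2i,i,c)$. This is at position $(i,c)$, in step $t+2h+3i+c-1$ or later. An internal child finishes that tile in step $t+2(h-1)+3i+c$, and a leaf finishes it in step $t+i+c$. Both are earlier. The schedule is therefore valid, and it has at most $5t+2\log P=O(t)$ steps.

Fix a step and a node. Each position runs at most one task, so a processor performs $O((t/s)^2(n/t)^3)$ flops. We claim that it also exchanges $O(t/s)$ items, each of $O(n^2/t^2)$ words, with $O(1)$ partners.
\begin{itemize}
\item Moves 1 and 2 leave a processor only from its $O(t/s)$ boundary positions, and go to a neighbor in the grid.
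\item In move 3, each grid row has one sender, which has $t/s$ diagonal positions. Since $r+2j$ is fixed, $\lceil r/2\rceil$ ranges over at most $t/s$ consecutive values.
\item Moves 4 and 5 carry at most one tile for each $c$. In move 4, a processor has one destination and at most two sources. In move 5, $r+c$ is fixed, so the tiles for one grid column come from at most two processors.
\end{itemize}
Bundle the items that have the same destination into one message, and let each processor send before it receives. A group serves at most two nodes. So a step costs $O(n^3/(ts^2))$ flops, $O(n^2/(ts))$ words and $O(1)$ messages. Multiplying by $O(t)$ gives the stated costs. When $q=1$, the leaves add $O(mn^2/P)$ flops, $O(n^2)$ words and $O(1)$ messages. Each position holds $O(1)$ tiles and sets of reflectors, which gives the memory bound.

Finally, the algorithm applies a sequence of Householder reflectors to subsets of the rows. A reflector of length $\ell$ contributes a columnwise relative backward error $O(\ell\eps)$, and these errors add \cite[Section~19.3]{Higham}. A tiled node has $O(t^2)$ sets of $n/t$ reflectors, each of length at most $2n/t$. There are fewer than $2m/n$ nodes, so their lengths total $O(mn)$. When $q=1$, the leaves add at most $mn$ to this total.
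\end{proof}

\section{Block reflectors from matrix multiplication}\label{s:refl}

Let $X$ be an $m'\times b$ panel, with $b\le m'\le m$ and $b$ a power of two. We want an orthogonal $G$ such that the last $m'-b$ rows of $GX$ are negligible. An iteration cannot be relied on to produce an orthonormal basis for $X$, because $X$ may be singular. We therefore work with a weaker object: a contraction $C$ for which $(I-CC^T)X$ is small.

\subsection{Matrix algebra}

\begin{lemma}\label{lem:alg}
Let $C$ be an $m'\times b$ contraction with top block $T=E^TC$. Let $Z$ be a symmetric orthogonal matrix with $\sigma_{\min}(T+Z)\ge\sigma>0$. Put
\[
Y=C+EZ,\qquad K=\tfrac12(I+C^TC)+ZT .
\]
Then $\|K^{-1}\|\le2/\sigma^2$, and $G=I-YK^{-1}Y^T$ is orthogonal. For any $X$, the last $m'-b$ rows of $GX$ have norm at most $(1+2/\sigma^2)\|(I-CC^T)X\|$.
\end{lemma}

\begin{proof}
Expanding gives $Y^TY=K+K^T$. For a unit vector $x$, it follows that $\|Kx\|\ge x^TKx=\frac12\|Yx\|^2\ge\sigma^2/2$. It also follows that
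\[
G^TG=I-Y\bigl(K^{-1}+K^{-T}-K^{-T}(K+K^T)K^{-1}\bigr)Y^T=I .
\]
Since $Y^TC=K-\frac12(I-C^TC)$, we have $GC=-EZ+\frac12YK^{-1}(I-C^TC)$. Let $D=(I-CC^T)X$. Then $X=CC^TX+D$ and $(I-C^TC)C^TX=C^TD$, so
\[
GX=-EZC^TX+\tfrac12YK^{-1}C^TD+GD .
\]
The first term vanishes in the last $m'-b$ rows, and $\|Y\|\le2$.
\end{proof}

\subsection{Computing the contraction}

We obtain $C$ from the Newton--Schulz iteration $C\mapsto C(3I-C^TC)/2$. Rounding errors can change its iterates completely in the directions where $X$ is tiny. The next lemma shows that this does not harm the residual.

\begin{lemma}\label{lem:ns}
Let $J\ge1$, $J\eta\le1/10$ and $\|C_0\|\le1+\eta$. Suppose that
\[
C_{j+1}=\tfrac12C_j(3I-C_j^TC_j)+\Delta_j,\qquad\|\Delta_j\|\le\eta\qquad(0\le j<J).
\]
Then $\|C_J\|\le1+\eta$ and $\|(I-C_JC_J^T)C_0\|\le2(2/3)^J+(2J+36)\eta$.
\end{lemma}

\begin{proof}
The function $x(3-x^2)/2$ maps $[0,\sqrt3]$ into $[0,1]$. By induction, $\|C_{j+1}-\Delta_j\|\le1$ and $\|C_j\|\le1+\eta$. So $D_j=I-C_j^TC_j$ has eigenvalues in $[-3\eta,1]$, and $C_{j+1}=C_j(I+D_j/2)+\Delta_j$.

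For the analysis only, define $B_0=I$ and $B_{j+1}=(I+D_j/2)^{-1}B_j$. Then $\|B_j\|\le(1-2\eta)^{-J}\le2$. Since $C_{j+1}B_{j+1}=C_jB_j+\Delta_jB_{j+1}$,
\begin{equation}\label{eq:back}
\|C_JB_J-C_0\|\le2J\eta .
\end{equation}
Next, $D_{j+1}$ differs from $I-(I-D_j)(I+D_j/2)^2=\frac14D_j^2(3I+D_j)$ by at most $2\eta+\eta^2\le3\eta$. Therefore
\[
\|D_{j+1}B_{j+1}-\phi(D_j)D_jB_j\|\le6\eta,\qquad\phi(d)=\frac{d(3+d)}{4+2d}.
\]
On $[-3\eta,1]$ the function $\phi$ is increasing and $|\phi|\le\phi(1)=2/3$. Hence $\|D_JB_J\|\le(2/3)^J+18\eta$. Finally, $(I-C_JC_J^T)C_JB_J=C_JD_JB_J$ and $\|I-C_JC_J^T\|\le1$. Combining these with \eqref{eq:back} gives the bound.
\end{proof}

\subsection{Choosing $Z$}

Lemma~\ref{lem:alg} needs $T+Z$ to be well conditioned. The polar factor of $T$ would be a natural choice, but $T$ may also be singular. It turns out that a gap in the spectrum of the symmetric part of $T$ suffices.

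\begin{lemma}\label{lem:z}
Let $T$ be a square contraction and $H=(T+T^T)/2$. Let $|\tau|\le1/2$ and $0<g\le1/2$, and suppose that $H$ has no eigenvalue in $(\tau-g,\tau+g)$. Then $Z=\sign(H-\tau I)$ satisfies $\sigma_{\min}(T+Z)\ge g/4$.
\end{lemma}

\begin{proof}
Let $N=(T-T^T)/2$. Write a unit vector as $x=y+z$, with $Zy=y$ and $Zz=-z$. Since $H$ commutes with $Z$ and $N$ is skew-symmetric,
\[
x^T(I+ZT)x=\alpha+\beta+2y^TNz,\qquad\alpha=y^T(I+H)y,\quad\beta=z^T(I-H)z .
\]
The gap gives $\alpha\ge(1+\tau+g)\|y\|^2$ and $\beta\ge(1-\tau)\|z\|^2$, so $\alpha+\beta\ge1/2$. By the parallelogram law,
\[
\|Hz\|^2+\|Nz\|^2=\tfrac12(\|Tz\|^2+\|T^Tz\|^2)\le\|z\|^2 .
\]
Thus $\|Nz\|^2\le z^T(I+H)(I-H)z\le(1+\tau-g)\beta$. It follows that
\[
2|y^TNz|\le2\sqrt{\frac{1+\tau-g}{1+\tau+g}}\,\sqrt{\alpha\beta}\le\sqrt{1-g}\,(\alpha+\beta).
\]
Hence $\|(T+Z)x\|=\|(I+ZT)x\|\ge(1-\sqrt{1-g})/2\ge g/4$.
\end{proof}

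\subsection{Finding a gap}

A gap of width $\Omega(1/b)$ exists by the pigeonhole principle. We must find one without computing the eigenvalues.

\begin{lemma}\label{lem:gap}
Let $H$ be a symmetric contraction of order $b$, given with error $\Oe$. With $O(L)$ matrix products, sums and traces, and $O(L\log(4b))$ scalar operations, one can compute $\tau\in[-1/2,1/2]$ at distance at least $1/(8b)$ from every eigenvalue of $H$.
\end{lemma}

\begin{proof}
Let $J=\log_2(4b)$, and define the positive semidefinite contractions
\[
\Pi_j(\tau)=\prod_{l=j}^{J-1}\cos^2\bigl(2^l\pi(H-\tau I)\bigr),\qquad\Pi_J(\tau)=I .
\]
Adding $2^{-j-1}$ to $\tau$ leaves the factors with $l>j$ unchanged. In the factor with $l=j$, it turns $\cos^2$ into $\sin^2$. Hence
\begin{equation}\label{eq:split}
\Pi_j(\tau)+\Pi_j(\tau+2^{-j-1})=\Pi_{j+1}(\tau).
\end{equation}
Start with $\tau=0$. For $j=J-1,\dots,0$, compute the two matrices on the left of \eqref{eq:split}. Keep the one with the smaller computed trace, and update $\tau$ accordingly.

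With $U=\exp(2\pi\mathrm{i}H)$, the two matrices are
\[
\Pi_{j+1}(\tau)\cdot\tfrac12\bigl(I\pm\operatorname{Re}(e^{-2^{j+1}\pi\mathrm{i}\tau}U^{2^j})\bigr).
\]
We store complex matrices as pairs of real ones. Both $U$ and the scalar exponentials have bounded arguments, since $\tau<2^{-j-1}$ at this stage. So $O(L)$ Taylor terms give each of them with error $\Oe$. The powers $U^{2^j}$ are formed beforehand by squaring. Everything after the Taylor series is a short computation, so all the traces have errors $\Oe$.

By \eqref{eq:split}, the exact trace of the matrix we keep is at most $\frac12\tr\Pi_{j+1}+\Oe$. At the end, therefore, $\tr\Pi_0(\tau)\le b/2^J+\Oe<4/\pi^2$. On the other hand, if $x$ is within $1/(8b)$ of an integer, then
\[
\prod_{l=0}^{J-1}\cos^2(2^l\pi x)=\Bigl(\frac{\sin(4b\pi x)}{4b\sin(\pi x)}\Bigr)^2\ge\frac4{\pi^2},
\]
where the quotient is defined by continuity at integers. So no eigenvalue of $H-\tau I$ is that close to an integer. We have $\tau\in[0,1)$, and we subtract $1$ if $\tau>1/2$.
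\end{proof}

\subsection{The complete reflector}

\begin{algorithm}[h]
\caption{$(V,Y)=\textsc{Reflect}(X)$}\label{a:refl}
\begin{algorithmic}[1]
\State $C:=X/\|X\|_F$, or $C:=0$ if $X=0$
\State Repeat $2L$ times: $C:=C(3I-C^TC)/2$
\State $T:=E^TC$; \ $H:=(T+T^T)/2$; \ find $\tau$ by Lemma~\ref{lem:gap}
\State $Z:=\sign(H-\tau I)$
\State $Y:=C+EZ$; \ $K:=(I+C^TC)/2+ZT$; \ $V:=YK^{-1}$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:refl}
Algorithm~\ref{a:refl} can be carried out with $O(L)$ matrix products, entrywise operations, norms and traces, and $O(L\log(4b))$ scalar operations. For every $X$, the computed $\hat V$ and $\hat Y$ have norm $m^{O(1)}$, and there is an orthogonal $G$ such that
\[
I-\hat V\hat Y^T=G+\Oe,\qquad(I-EE^T)GX=\Oe\|X\| .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:ns} applies to the first two lines, with $\eta=O(m^2\eps)$ and $J=2L$. Note that $(2/3)^{2L}\le\eps$. Let $C$ be the computed iterate divided by $1+\eta$. It is a contraction, it is within $\eta$ of the computed iterate, and $(I-CC^T)X=\Oe\|X\|$.

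Define $T$, $H$, $Z$, $Y$, $K$, $V$ and $G$ exactly from this $C$ and the computed $\tau$. By Lemma~\ref{lem:gap}, Lemma~\ref{lem:z} applies with $g=1/(8b)$. Lemma~\ref{lem:alg} then gives $\|K^{-1}\|=O(b^2)$ and the bound on $GX$. It remains to compute $Z$ and $K^{-1}$ with errors $\Oe$.

For $Z$, run the Newton--Schulz iteration from $(H-\tau I)/2$, whose eigenvalues have moduli in $[g/2,3/4]$. A step preserves their signs and does not decrease their moduli. It multiplies a modulus $x\le1/2$ by at least $11/8$, and it replaces $d=1-x^2$ by at most $d^2$. So $O(\log(4b)+\log L)$ steps bring the exact iterate within $\eps$ of $Z$. By \eqref{eq:prec}, this is a short computation.

For $K^{-1}$, let $\Gamma=I-KK^T/4$. Since $\|K\|\le2$, the eigenvalues of $\Gamma$ lie in $[0,1-\Omega(b^{-4})]$. We use the identity
\[
K^{-1}(I-\Gamma^{2^J})=2^{J-2}K^T\prod_{j=0}^{J-1}\tfrac12(I+\Gamma^{2^j}).
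\]
Some $J=O(\log(4b)+\log L)$ makes $\|\Gamma^{2^J}\|\le\eps$. The product is a short computation, and $2^J=m^{O(1)}$. Thus $\hat Y=Y+\Oe$ and $\hat V=V+\Oe$. The operation count follows because $\log_2m\le L$.
\end{proof}

\section{Newton--Schulz QR}\label{s:nsqr}

\subsection{Square blocks}

One block reflector makes a square matrix block triangular. Its two diagonal blocks can then be factored \emph{at the same time}. Algorithm~\ref{a:sq} does this on $p$ processors and returns an explicit $Q$.

\begin{algorithm}[h]
\caption{$(Q,R)=\textsc{SquareQR}(B,p)$}\label{a:sq}
\begin{algorithmic}[1]
\State If $p\le2$, return the Householder QR of $B$, computed on one processor
\State $(V,Y):=\textsc{Reflect}(\text{left half of }B)$
\State $B':=B-V(Y^TB)$; set the lower left block $B'_{21}$ to zero
\State For $i=1,2$, on disjoint processors: $(Q_i,R_i):=\textsc{SquareQR}(B'_{ii},p/4)$
\State $Q:=(I-YV^T)\diag(Q_1,Q_2)$; \ $R:=\begin{pmatrix}R_1&Q_1^TB'_{12}\\0&R_2\end{pmatrix}$
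\end{algorithmic}
\end{algorithm}

\subsection{General matrices}

Applied to the whole matrix, Algorithm~\ref{a:sq} would exceed the optimal flop and word counts by a factor of $L$. We therefore apply it only within panels. Let $k$ be the least power of two with $k\ge L^3$, and let the panel width be $b=n/k$. We represent orthogonal transformations in the form $I-VY^T$. Two such transformations are multiplied by the rule
\begin{equation}\label{eq:merge}
(I-V_2Y_2^T)(I-V_1Y_1^T)=I-\bigl[V_1-V_2(Y_2^TV_1),\ V_2\bigr]\,[Y_1,\ Y_2]^T .
\end{equation}

\begin{algorithm}[h]
\caption{$(V,Y,R)=\textsc{Factor}(X)$, for $X$ with $w\ge b$ columns}\label{a:fac}
\begin{algorithmic}[1]
\If{$w=b$}
\State $(V_1,Y_1):=\textsc{Reflect}(X)$; \ $B:=E^T(X-V_1(Y_1^TX))$
\State $(Q_B,R):=\textsc{SquareQR}(B,\max\{1,bP/m\})$
\State $V_2:=E(I-Q_B^T)$; \ $Y_2:=E$
\Else
\State Split $X=[X_1,X_2]$ into halves; \ $(V_1,Y_1,R_1):=\textsc{Factor}(X_1)$
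\State Split $X_2-V_1(Y_1^TX_2)$ into its top $w/2$ rows $R_{12}$ and the rest, $X_{22}$
\State $(V_2,Y_2,R_2):=\textsc{Factor}(X_{22})$; put $w/2$ zero rows on top of $V_2$ and $Y_2$
\State $R:=\begin{pmatrix}R_1&R_{12}\\0&R_2\end{pmatrix}$
\EndIf
\State Form $V$ and $Y$, each with $2w$ columns, by \eqref{eq:merge}
\end{algorithmic}
\end{algorithm}

NSQR divides each nonzero column of $A$ by its computed norm and calls Algorithm~\ref{a:fac}. It then multiplies each column of $R$ by the corresponding norm, and forms the thin factor $Q=E-Y(V^TE)$. The full orthogonal factor is available implicitly as $I-YV^T$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0$ with the following property. Suppose that $\eps\le m^{-c_0}$, that $m/n\le P\le mn/L^6$, and that $mn/P\le M\le(mn^2/P)^{2/3}$. Then NSQR uses $O(M)$ words of memory per processor and
\[
O\Bigl(\frac{mn^2}{P}\Bigr)\ \text{flops},\quad
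O\Bigl(\frac{mn^2}{P\sqrt M}\Bigr)\ \text{words},\quad
O\Bigl(\frac{mn^2}{PM^{3/2}}+L^4\log^2P\Bigr)\ \text{messages}.
\]
For every input $A$, the computed $\hat R$ is upper triangular, and
\[
\|\hat Q^T\hat Q-I\|\le m^{c_0}\eps,\qquad
\|(A-\hat Q\hat R)e_j\|\le m^{c_0}\eps\,\|Ae_j\|\quad(1\le j\le n).
\]
\end{theorem}

The hypotheses give $n^2\ge mn/P\ge L^6$. Hence \eqref{eq:prec} holds, $k\le n$, $mb\ge P$, and $\log P\le L$. The next two sections prove the theorem.

\section{Numerical stability of NSQR}\label{s:stab}

Both recursions have depth at most $\log_2m$. We show that each level multiplies the error by only a constant. Hats denote computed quantities.

\begin{lemma}\label{lem:sq}
For the output of Algorithm~\ref{a:sq}, there is an orthogonal $Q$ with $\hat Q=Q+\Oe$ and $Q^TB=\hat R+\Oe\|B\|$.
\end{lemma}

\begin{proof}
Let $e_w$ bound both errors for inputs of order $w$, the second relative to $\|B\|$. At the bottom of the recursion, $e_w=\Oe$ by the stability of Householder QR \cite[Section~19.3]{Higham}.

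At other levels, Lemma~\ref{lem:refl} shows that the computed $B'$, including its zero block, equals $GB+\Oe\|B\|$. In particular, $\|B'\|\le2\|B\|$. Let $Q_1$ and $Q_2$ be the orthogonal matrices for the two subcalls, and put $Q=G^T\diag(Q_1,Q_2)$. Then $\|\hat Q-Q\|\le2e_{w/2}+\Oe$.

The block diagonal part of $\diag(Q_1,Q_2)^TB'-\hat R$ has norm at most $2e_{w/2}\|B\|$. Its upper right block has norm at most $(2e_{w/2}+\Oe)\|B\|$, and its lower left block is zero. So $e_w\le4e_{w/2}+\Oe$, where the last term is the same at every level. Solving this recurrence costs a factor $O(m^2)$.
\end{proof}

\begin{lemma}\label{lem:fac}
For the output of Algorithm~\ref{a:fac}, $\hat V$ and $\hat Y$ have norm $m^{O(1)}$, and there is an orthogonal $G$ with $I-\hat V\hat Y^T=G+\Oe$ and $GX=E\hat R+\Oe\|X\|$.
\end{lemma}

\begin{proof}
For width $w$, let $\nu_w\ge1$ bound the two norms. Let $e_w$ bound the two errors, the second relative to $\|X\|$. For $w=b$, take $G=\diag(Q_B^T,I)G_1$, where $G_1$ comes from Lemma~\ref{lem:refl} and $Q_B$ from Lemma~\ref{lem:sq}. These lemmas and \eqref{eq:merge} give $\nu_b=m^{O(1)}$ and $e_b=\Oe$.

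Let $w>b$, and write $e=e_{w/2}$ and $\nu=\nu_{w/2}$. Let $G_1$ and $G_2$ be the orthogonal matrices for the subcalls, and put $G=\diag(I,G_2)G_1$. Choose $\rho=O(m^2\nu^4\eps)$ to cover the rounding errors of this level, and assume inductively that $e+\rho\le1/2$.

The updated right half is within $(e+\rho)\|X\|$ of $G_1X_2$, so $\|\hat X_{22}\|\le2\|X\|$. The left half of $GX-E\hat R$ therefore has norm at most $e\|X\|$, and the right half has norm at most $(3e+\rho)\|X\|$.

Let $\Delta$ be the rounding error made in forming $\hat V_1-\hat V_2(\hat Y_2^T\hat V_1)$. By \eqref{eq:merge},
\[
I-\hat V\hat Y^T=(I-\hat V_2\hat Y_2^T)(I-\hat V_1\hat Y_1^T)-\Delta\hat Y_1^T ,
\]
which is within $2e+e^2+\rho$ of $G$. The first block of $\hat V$ is $(I-\hat V_2\hat Y_2^T)\hat V_1+\Delta$, which has norm at most $2\nu$. Thus
\[
\nu_w\le3\nu_{w/2},\qquad e_w\le4e_{w/2}+\rho .
\]
The first recurrence gives $\nu_w\le m^2\nu_b$, so $\rho=\Oe$ uniformly over the levels. The second then gives $e_w=\Oe$. By \eqref{eq:prec}, this also justifies the inductive assumption.
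\end{proof}

The scaled input has norm at most $2\sqrt n$. By Lemma~\ref{lem:fac}, $\hat Q=G^TE+\Oe$, and each scaled column has residual $\Oe$. Undoing the scaling multiplies the residual of column $j$ by about $\|Ae_j\|$. A zero column of $A$ gives a zero column of $\hat R$. This proves the error bounds of Theorem~\ref{thm:main}.

\section{NSQR performance model}\label{s:perf}

\subsection{Layout and matrix products}

If $P\le m$, each processor owns $m/P$ consecutive rows. If $P>m$, each row is dealt cyclically to $P/m$ processors; note that $P/m\le b$. We use this layout for all the tall matrices, filling finished rows with zeros.

Let $w$ be a power of two with $b\le w\le n$. An aligned $w\times w$ block then lies in a bit layout on a \emph{group} of $p=\max\{1,wP/m\}$ processors, with $1\le w^2/p\le mw/P$. We keep the $w\times w$ matrices of a call on the group that owns its diagonal block.

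Say that an operation has \emph{size} $f$ if it needs $O(M)$ words of work space per processor and
\begin{gather*}
O(f+\log P)\ \text{flops},\qquad O\bigl(f/\sqrt M+f^{2/3}+\log P\bigr)\ \text{words},\\
O\bigl(f/M^{3/2}+\log P\bigr)\ \text{messages}.
\end{gather*}

\begin{lemma}\label{lem:mm}
\textup{(a)} Let $1\le w^2/p\le M$. On $p$ processors, changing the bit layout of a $w\times w$ matrix has size $w^3/p$. So does multiplying two such matrices.

\textup{(b)} If $X$ and $Y$ are $m\times w$ and $B$ is $w\times w$, then forming $X^TY$ or $XB$ has size $mw^2/P$.
\end{lemma}

\begin{proof}
(a) Correct the digits of the processor number one at a time. Each correction swaps a digit with a local index digit or with another processor digit. This takes one pairwise exchange of at most $w^2/p$ words. The total is $O(\log p)$ messages and $O((w^2/p)\log p)=O(w^2/p^{2/3})$ words. Transposition is a special case.

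For the product we use the 2.5D algorithm \cite{MT,SD}. For a replication factor $1\le r\le p^{1/3}$, it needs $O(rw^2/p)$ words of memory, $O(w^3/p)$ flops, $O(w^2/\sqrt{rp})$ words and $O(\sqrt{p/r^3}+\log p)$ messages. Take $r$ within a constant factor of $\min\{p^{1/3},Mp/w^2\}$.

(b) For $XB$, broadcast $B$ to all the groups, and let each group multiply its own rows. For $X^TY$, let each group multiply its own rows, and sum the results. In either collective a processor holds $w^2/p\le(mw^2/P)^{2/3}$ entries. If $p>1$, the products within the groups have size $w^3/p=mw^2/P$ by (a). If $p=1$, they are local.
\end{proof}

Entrywise operations, norms and traces cost no more than these products. Scalars that control a branch are computed once and broadcast.

\subsection{Total cost}

We list the operations along the critical path.
\begin{itemize}
\item At depth $d<\log_2k$, Algorithm~\ref{a:fac} has $2^d$ calls. Each performs $O(1)$ operations of size $F/4^d$. The column scaling and the formation of $Q$ add $O(1)$ operations of size $F$.

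\item Outside Algorithm~\ref{a:sq}, each of the $k$ panels performs $O(L)$ operations of size $F/k^2$, by Lemmas~\ref{lem:refl} and \ref{lem:mm}.

\item For each panel, Algorithm~\ref{a:sq} has $O(\log P)$ levels. At level $i$, a matrix of order $b/2^i$ lies on $p/4^i$ processors, so the number of entries per processor stays at $b^2/p$. We pad the matrices of a call with zeros to make them square. A change of bit layout places each quadrant on its own quarter of the processors. The calls at one level run concurrently. Level $i$ therefore contributes $O(L)$ operations of size $2^{-i}b^3/p\le2^{-i}F/k^2$. This bound also covers the Householder factorizations at the last level.
\end{itemize}
There are $O(kL\log P)=O(L^4\log P)$ operations in all. Since $k\ge L^3$, their sizes $f$ satisfy
\begin{align*}
\sum f&=O\Bigl(F\sum_{d\ge0}2^{-d}+F\,\frac Lk\Bigr)=O(F),\\
\sum f^{2/3}&=O\Bigl(F^{2/3}\sum_{d\ge0}2^{-d/3}+F^{2/3}\frac{L}{k^{1/3}}\Bigr)=O(F^{2/3}).
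\end{align*}
The number of messages is thus $O(F/M^{3/2}+L^4\log^2P)$.

The additive $\log P$ terms, and the scalar operations of Lemma~\ref{lem:refl}, contribute $O(L^6)$ flops and words. They are absorbed, because
\[
L^6\le mn/P\le F^{2/3}\le F/\sqrt M\le F .
\]
So there are $O(F)$ flops and $O(F/\sqrt M)$ words.

The matrices held by the active calls of Algorithm~\ref{a:fac} decrease geometrically in size, and total $O(mn/P)$ words per processor. The powers stored in Lemma~\ref{lem:gap} and the active calls of Algorithm~\ref{a:sq} need $O(Lb^2/p)=O(Lmn/(kP))$ more. The memory used is therefore $O(M)$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Comparison with lower bounds on communication}\label{s:lb}

As in \cite{DGHL,BDGJK}, optimality is measured against the lower bounds for conventional algorithms. These bounds do not cover Strassen-like methods, and we do not extend them.

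For the QR algorithms considered in \cite{DGHL}, Lemma~1 of that paper applies to a processor with memory $M$ that performs $F'$ multiplications. It must move at least $F'/\sqrt{8M}-M$ words, in at least $F'/\sqrt{8M^3}-1$ messages. The same holds for conventional matrix multiplication \cite{ITT}, and hence for NSQR, whose largest update is such a product. With $F'=\Omega(F)$ and $M$ at most a small constant times $F^{2/3}$, this gives
\[
\Omega(F/\sqrt M)\ \text{words},\qquad\Omega(F/M^{3/2})\ \text{messages}.
\]
More memory cannot bring the number of words below $\Omega(F^{2/3})$ when $P\ge m/n$; see \cite{BCD,BDGJK}. Also, $\log_2P$ messages are needed to combine data from $P$ processors, and merging two triangular factors takes $n(n+1)/2$ words \cite{DGHL}. The larger figure $\frac12n^2\log P$ listed in \cite{DGHL} adds up the transfers along a path of the tree. It does not apply when those transfers overlap in time, as they do in PCAQR.

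Theorem~\ref{thm:pipe} matches these bounds for $M=\Theta(mn/P)$. For larger memory we have the following.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, NSQR attains the lower bounds on flops and words to within constant factors. If $M\le F^{2/3}/L^4$, it also attains the lower bound on messages to within a constant factor.
\end{corollary}

\begin{proof}
In that case $F/M^{3/2}\ge L^6\ge L^4\log^2P$.
\end{proof}

\begin{corollary}\label{cor:conj}
Conjecture \eqref{eq:conj} is false, even for deterministic, backward stable algorithms that perform $O(mn^2/P)$ flops.
\end{corollary}

\begin{proof}
Take $m=n$ and $\eps=n^{-a}$, for any fixed $a>c_0$. Let $P\le n^2/L^6$ and $M=F^{2/3}$. By Theorem~\ref{thm:main},
\[
(\#\text{ words})\cdot(\#\text{ messages})=O\bigl(n^2\log^6n\,/\,P^{2/3}\bigr).
\]
This is $o(n^2)$ whenever $P/\log^9n\to\infty$. One example is $P=\Theta(\sqrt n)$, which lies within the range treated in \cite{BDGJK}.
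\end{proof}

\section{Bounds on parallelism}\label{s:depth}

The standard Householder and Givens factorizations are P-complete \cite{LMM}. Demmel et al.\ \cite{DGHL} remarked that they knew of no stable, practical QR factorization of polylogarithmic depth. Leaving practicality aside, NSQR has such depth whenever $L$ is polylogarithmic in $m$, and it does only a constant factor more work than Householder QR.

\begin{corollary}
If $\eps\le m^{-c_0}$ and $n\ge L^3$, a QR factorization with the error bounds of Theorem~\ref{thm:main} can be computed with $O(mn^2)$ flops in depth $O(L^4\log^2m)$.
\end{corollary}

\begin{proof}
Let Algorithm~\ref{a:sq} recurse down to order $1$. Section~\ref{s:stab} is unchanged. A matrix product has depth $O(\log m)$, so a call of Algorithm~\ref{a:refl} has depth $O(L\log m)$. Each of the $k$ panels has $O(\log m)$ such calls in sequence. The panels perform $O(kLmb^2+L^2n)=O(mn^2)$ flops in total, and the outer recursion performs $O(mn^2)$.
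\end{proof}

\appendix
\section{Polylogarithmic latency in exact arithmetic}

NSQR is iterative, so one might hope that \eqref{eq:conj} survives for algorithms that are exact in the absence of rounding. The following algorithm is exact, and its latency cost does not involve $L$. It is randomized, and we make no claim about its stability. It combines the two recursions above with Krylov inversion in the manner of \cite{KP,EGGSV}.

\begin{theorem}\label{thm:exact}
Let $A$ have full column rank, $P\ge m/n$ and $n\ge4q\log^2P$. Assume exact arithmetic, unrestricted memory, and access to independent Gaussian random numbers. With probability one, the QR factorization of $A$ can be computed with $O(F)$ flops, $O(F^{2/3})$ words and $O(\log^4P)$ messages.
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:mm} with $M=F^{2/3}$.

\emph{Inversion.} Let $B$ be positive definite of order $w$, stored on $p\le w$ processors. We show that $B^{-1}$ costs $O(\log P)$ operations of size $w^3/p$. Choose a Gaussian diagonal matrix $D$ and a Gaussian $w\times(w/p)$ matrix $V$. Put $B'=DBD$, and form
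\[
\mathcal K=[V,B'V,\dots,B'^{\,p-1}V]
\]
by repeated doubling, with $O(\log P)$ products.

The determinant of $\mathcal K$ is a polynomial in $D$ and $V$, and we claim that it is not identically zero. The $i$th eigenvalue of $DBD$ lies between $\lambda_{\min}(B)$ and $\lambda_{\max}(B)$ times the $i$th eigenvalue of $D^2$. So a sufficiently graded $D$ makes these eigenvalues distinct. Then $B'$ has a cyclic vector $v$, and $V=[v,B'^{\,p}v,B'^{\,2p}v,\dots]$ makes $\mathcal K$ nonsingular. Hence $D$ and $\mathcal K$ are nonsingular with probability one.

The matrix $\mathcal H=\mathcal K^TB'\mathcal K$ is positive definite and block Hankel. Its $2p-1$ defining blocks have $O(w^2/p)$ entries in total, and we send them to every processor. Each processor computes a block unit upper triangular $\Phi$ such that $\Phi^T\mathcal H\Phi=\Lambda$ is block diagonal. The block columns of $\Phi$ obey the Lanczos recurrence
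\[
\phi_{j+1}=\mathcal S\phi_j-\phi_j\alpha_j-\phi_{j-1}\beta_j,
\]
where $\mathcal S$ shifts down by one block. We need block rows $1,\dots,j$ of $\mathcal H\phi_{j+1}$ to vanish. The first $j-2$ do so by the Hankel structure. The next two determine $\beta_j$ and $\alpha_j$, in $O(p)$ block operations. The whole recurrence therefore costs $O(p^2(w/p)^3)=O(w^3/p)$ flops. Finally, $B^{-1}=D\mathcal K\Phi\Lambda^{-1}\Phi^T\mathcal K^TD$.

\emph{Factorization.} Form $A^TA$ in a cyclic layout on a group of $q$ processors. We compute its Cholesky factor $R$ together with $R^{-1}$, and then $Q=AR^{-1}$. For a positive definite $B$ split into halves, $R_{11}$ and $R_{22}$ are the Cholesky factors of $B_{11}$ and $B_{22}-B_{12}^TB_{11}^{-1}B_{12}$. The remaining blocks are $R_{12}=R_{11}^{-T}B_{12}$ and $(R^{-1})_{12}=-R_{11}^{-1}R_{12}R_{22}^{-1}$.

Let $k$ now be the least power of two with $k\ge\log P$. In the top $\log_2k$ levels of the recursion, make the two subcalls in sequence on all $q$ processors, and obtain $B_{11}^{-1}$ from the first. Depth $d$ contributes $O(2^d)$ operations of size $F/8^d$.

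This leaves $k$ subproblems of order $n/k\ge2q$, which are solved one after another. Within them, compute $B_{11}^{-1}$ by the method above. Then make the two subcalls concurrently on disjoint quarters of the processors, and solve locally once at most two processors remain. Level $i$ of a subproblem contributes $O(\log P)$ operations of size $2^{-i}F/k^3$.

In total there are $O(k\log^2P)$ operations, with $\sum f=O(F)$ and $\sum f^{2/3}=O(F^{2/3})$. They send $O(\log^4P)$ messages. The additive terms in the flop and word counts are absorbed, because $F^{2/3}=n^2/q^{2/3}\ge\log^4P$.
\end{proof}

\end{document}
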